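# Which subgroup theorems imply the axiom of choice?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which of the classical theorems of the form "every subobject of a free object is free" imply the axiom of choice. The theorem for abelian groups does, as do its versions for Lie algebras and for modules over any principal ideal domain that is not a field. The theorem for vector spaces does not. We construct a model of ZF in which countable choice fails, although over every division ring every subspace of a space with a basis has a basis. This settles the question for all Schreier varieties of groups. For countable hereditary rings the dividing line is von Neumann regularity. We also prove, without assuming excluded middle, that the Nielsen–Schreier theorem and its abelian analogue are each equivalent to the axiom of choice in homotopy type theory.

## 1. Introduction

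Let NS be the Nielsen–Schreier theorem: every subgroup of a free group is free. Let NS$_{\rm ab}$ be the statement that every subgroup of a free abelian group is free abelian. The usual proofs of both use the axiom of choice, AC.

### Previous results

Läuchli [Lä] showed that NS needs some choice. Howard [Ho] showed that it implies choice for families of finite sets; see also Kleppmann [Kl]. Niemiro [Ni] recently proved that NS is equivalent to AC over ZF.

In homotopy type theory (HoTT), Swan [Sw] proved NS from AC, proved the finite index case constructively, and found a Boolean ∞-topos in which NS fails.

Blass [B84] proved that AC follows if every vector space has a basis. Guo [Gu] recently proved that one fixed field suffices. These theorems assume bases for *all* spaces. The linear analogue of NS assumes them only for subspaces of spaces that already have a basis.

### New results

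Rings are associative with 1, and modules are left modules. Consider the following statements.

- **Free($R$):** every submodule of a free $R$-module is free.
- **Her($R$):** every submodule of a free $R$-module is isomorphic to a direct summand of a free $R$-module.

The first implies the second. Under AC, Free($R$) holds for principal ideal domains, and Her($R$) holds exactly for left hereditary rings [CE, §I.5]. We avoid the word "projective", since the lifting property for free abelian groups is itself equivalent to AC [B79]. A ring is (von Neumann) *regular* if $a\in aRa$ for all $a\in R$.

Our main theorem is an independence result.

**Theorem A.** If ZF is consistent, then so is ZF together with all of the following.

1. Some sequence of nonempty countable sets of reals has no choice function.
2. Over every division ring, every subspace of a vector space with a basis has a basis.
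3. Her($R$) holds for every countable regular ring $R$.

Regularity cannot be dropped.

**Theorem B (ZF).** Each of the following implies AC.

1. Her($R$), for any one ring $R$ that is not regular.
2. "Every subalgebra of a free $\mathcal V$-algebra is free", for any one multigraded variety $\mathcal V$ of algebras over a field in which $xy=0$ is not an identity.

Here algebras have one bilinear product, with no unit required. *Multigraded* means that the free algebras are graded by multidegree in the generators. Examples are Lie algebras and all nonassociative algebras.

The third theorem gives the exact strength of the statement studied in [Sw].

**Theorem C (HoTT, without excluded middle).** NS, NS$_{\rm ab}$ and AC are equivalent.

Neumann and Wiegold [NW] proved in ZFC that the only nontrivial varieties of groups in which subgroups of free groups are free are these: all groups, abelian groups, and abelian groups of a prime exponent $p$. The last is the variety of $\mathbb F_p$-vector spaces. So the first three rows below cover every such variety.

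| Statement | Strength over ZF |
|---|---|
| Subgroup theorem for all groups | equivalent to AC [Ni] |
| Subgroup theorem for abelian groups | equivalent to AC |
| Subgroup theorem for abelian groups of prime exponent | does not imply countable choice |
| Free($R$), $R$ a principal ideal domain but not a field | equivalent to AC |
| Free($R$), for all division rings together | does not imply countable choice |
| Her($R$), $R$ left hereditary and not regular | equivalent to AC |
| Her($R$), for all countable regular rings together | does not imply countable choice |
| Shirshov–Witt theorem (Lie algebras) or Kurosh's theorem (nonassociative algebras), over any one field | equivalent to AC |

The three weaker statements are nevertheless unprovable in ZF (Proposition 3.1). As far as I know, every row after the first is new.

Theorem C is proved in §2 and Theorem B in §3. The proof of Theorem A, in §§4–5, is independent of them.

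**Notation.** $R[Z]$ is the free module on $Z$. For $v\in R[Z]$, $\operatorname{supp}v$ is its finite support and $\varepsilon(v)$ is the sum of its coefficients. Given a family $(Y_x)_{x\in X}$ of nonempty sets, $Y$ denotes its disjoint union. For $v\in R[Y]$, we write $v|_x$ for its component in $R[Y_x]$, and put
$$\varepsilon_*(v)=\sum_x\varepsilon(v|_x)\,x\in R[X].$$

## 2. Proof of Theorem C

We work in a universe of HoTT as in [UF]. AC says that every surjection of sets merely has a section. NS and NS$_{\rm ab}$ assert that a basis merely exists. This form of NS is equivalent to Swan's formulation by covering spaces, through the correspondence between subgroups and pointed connected coverings [BDR, Theorem 7.1].

AC implies NS by [Sw, §5]. AC also implies excluded middle and the well-ordering theorem [UF, §§10.1, 10.4], so the usual proof of NS$_{\rm ab}$ applies.

We prove the converses. Our goals are propositions, so we may use bases that merely exist. The first step uses a standard Brouwerian example of a subgroup of $\mathbb Z$.

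**Lemma 2.1.** Each of NS and NS$_{\rm ab}$ implies excluded middle.

*Proof.* Given a proposition $P$, let
$$H=\{n\in\mathbb Z: n\text{ is even, or }P\}.$$
Either hypothesis gives a basis $B$ of $H$, in the relevant sense. Let $\chi:H\to\mathbb Z$ be the homomorphism sending every basis element to $1$. The parity of $\chi(2)$ is decidable.

If $P$ holds, then $\chi(2)=2\chi(1)$ is even. So if $\chi(2)$ is odd, we have $\neg P$.

Suppose $\chi(2)$ is even. The element $2$ is the value of a word in $B$, and this word is not empty. Hence there is a basis element $b$. Either $P$ holds or $b=2k$ for some $k$. The second case gives $1=\chi(b)=k\chi(2)$, which is impossible. So $P$ holds. ∎

We may now reason classically, representing subsets by maps to $2$. Whenever a construction below is independent of an auxiliary point $y\in Y_x$, it defines a function of $x$ by unique choice. Consider the following principle.

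> **(W)** For every family $(Y_x)_{x\in X}$ of nonempty sets and every family of integers $n_x\ge2$, there is a family $w_x\in\mathbb Z[Y_x]$ with $\varepsilon(w_x)\equiv1\pmod{n_x}$.

The next lemma is a familiar descent on finite sets; compare [B79, B83].

**Lemma 2.2.** (W) implies AC.

*Proof.* Fix a set $Z$. By (W), there are $w_{T,n}\in\mathbb Z[T]$ with $\varepsilon(w_{T,n})\equiv 1\pmod n$, for all nonempty $T\subseteq Z$ and all $n\ge2$.

Suppose $T$ is finite of size $n\geq2$. Then $w_{T,n}$ is not constant on $T$, so the points where it is largest form a nonempty proper subset $T'\subset T$.

Given any nonempty $T\subseteq Z$, start with the nonempty finite set $\operatorname{supp}w_{T,2}$ and apply the operation $'$ until one point remains. This defines a choice function on the nonempty subsets of $Z$. ∎

**Lemma 2.3.** NS$_{\rm ab}$ implies (W).

*Proof.* Fix a basis of
$$M=\{v\in\mathbb Z[Y]: \varepsilon(v|_x)\equiv0 \!\!\pmod{n_x}\ \text{ for all }x\}.$$
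For $y,y'\in Y_x$ we have $n_xy\in M$ and $y-y'\in M$. Hence $n_xy-n_xy'\in n_xM$. So the coordinates of $n_xy$ in the basis, taken modulo $n_x$, do not depend on $y$.

Let $m_x\in M$ have as its coordinates the least nonnegative representatives of these residues. For any $y\in Y_x$ we have $m_x=n_x(y+m)$ for some $m\in M$. Therefore $w_x=(m_x/n_x)|_x$ has integer coefficients, and
$$\varepsilon(w_x)=1+\varepsilon(m|_x)\equiv1\pmod{n_x}.\qquad∎$$

The subgroup and the conjugacy idea in the next proof are Niemiro's [Ni, §4]. We include the argument to show that it is available in HoTT.

**Lemma 2.4.** NS implies (W).

*Proof.* Let $F$ be free on $Y\sqcup\{t\}$. Make $\mathbb Z[Y]\times\mathbb Z\times\mathbb Z[Y]$ a group by
$$(a,n,c)(a',n',c')=(a+a',\,n+n',\,c+c'+n'a).$$
Map $F$ to this group by $y\mapsto(y,0,0)$ and $t\mapsto(0,1,0)$. Let $a(g)$ and $\theta(g)$ be the first and third coordinates of the image of $g$. Then $\theta(yty^{-1})=y$, and $\varepsilon_*\theta$ is a homomorphism on $H=\ker(\varepsilon_*a)$.

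Take a basis of $H$. Let $\theta':H\to\mathbb Z[Y]$ be the homomorphism that agrees with $\theta$ on this basis. Then $\varepsilon_*\theta'=\varepsilon_*\theta$ on $H$.

The elements $yty^{-1}$, for $y\in Y_x$, lie in $H$. They are conjugate in $H$, because $y'y^{-1}\in H$ for $y,y'\in Y_x$. So $w_x=\theta'(yty^{-1})|_x$ is independent of $y$, and $\varepsilon(w_x)=1$. ∎

This proves Theorem C. The proof does not use Foundation, so it also applies in set theory with atoms.

## 3. Modules and algebras

We now work in ZF. Multiple choice is the statement that for every family $(Y_x)$ of nonempty sets there is a family of nonempty finite subsets $F_x\subseteq Y_x$. In ZF it implies AC [J73, Theorem 9.1]. So for Theorem B it suffices to construct such sets $F_x$.

*Proof of Theorem B(1).* Fix $a\in R$ with $a\notin aRa$, and put
$$M=\{v\in R[Y]:\varepsilon(v|_x)\in Ra\text{ for all }x\}.$$
Her($R$) gives linear maps $\iota:M\to R[B]$ and $\rho:R[B]\to M$ with $\rho\iota=\mathrm{id}$.

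For $y,y'\in Y_x$ we have $\iota(ay)-\iota(ay')=a\,\iota(y-y')$, and all coefficients of this vector lie in $aR$. So the finite set
$$S_x=\{b\in B:\text{the coefficient of }b\text{ in }\iota(ay)\text{ is not in }aR\}$$
does not depend on $y\in Y_x$. Put
$$F_x=\bigcup_{b\in S_x}\operatorname{supp}(\rho(b)|_x).$$
This is a finite subset of $Y_x$.

Suppose it is empty. Write $\iota(ay)=u+au'$ with $u\in R[S_x]$ and $u'\in R[B]$. Applying $\rho$ and taking the component at $x$ gives $ay=a\,\rho(u')|_x$. Hence $a=a\,\varepsilon(\rho(u')|_x)\in aRa$, a contradiction. ∎

*Proof of Theorem B(2).* We adapt Lemma 2.4. Let $k$ be the field, and let $F=\bigoplus_{n\ge1}F_n$ be the free $\mathcal V$-algebra on $Y\sqcup\{t\}$.

In the free algebra $F(u,t)$, the component of multidegree $(1,1)$ is spanned by $ut\neq0$ and $tu$. Take a linear form $\lambda$ on $F(u,t)$ with $\lambda(ut)=1$ that vanishes in all other multidegrees. Let $\pi_y:F\to F(u,t)$ send $y$ to $u$, fix $t$, and kill the other generators. Define a linear map $\theta:F\to k[Y]$ by the finite sum
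$$\theta(g)=\sum_y\lambda(\pi_yg)\,y.$$
It vanishes on $F_n$ for $n\ne2$. For $v,v'\in k[Y]$,
$$\theta(vt)=v,\qquad \theta(tv)=\lambda(tu)v,\qquad\theta(vv')=\theta(tt)=0.$$

Consider the subalgebra $H=\ker\varepsilon_*\oplus kt\oplus\bigoplus_{n\ge2}F_n$. The formulas show that $\varepsilon_*\theta$ vanishes on $H^2$, the span of all products of elements of $H$.

If $H$ is free on $B$, then $H=k[B]\oplus H^2$. Let $\theta'$ be the linear map that equals $\theta$ on $k[B]$ and $0$ on $H^2$. Then $\varepsilon_*\theta'=\varepsilon_*\theta$ on $H$.

For $y,y'\in Y_x$ we have $(y-y')t\in H^2$. So $\theta'(yt)|_x$ is independent of $y\in Y_x$. Its coefficients sum to $1$, and we take its support as $F_x$. ∎

Some choice is needed over every nonzero ring. The proof is a support argument in the style of [Lä].

**Proposition 3.1.** In the basic Cohen model, Her($R$) fails for every nonzero ring $R$.

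*Proof.* We use these standard properties of the model [J73, Chapter 5]. There is an infinite set $A$ of reals, and every set $z$ has a least support $s(z)$, which is a finite subset of $A$. Moreover:

- if $z$ is definable from $A$, the function $s$, and $z_1,\dots,z_n$, then $s(z)\subseteq\bigcup_i s(z_i)$;
- $s(F)=F$ for finite $F\subseteq A$.

If $z$ is finite, applying these to $\bigcup_{w\in z}s(w)$ shows that $s(w)\subseteq s(z)$ for all $w\in z$.

For finite $F\subseteq A$, let $I_F=\{v\in R[A\setminus F]:\varepsilon(v)=0\}$. Then $M=\bigoplus_F I_F$ is a submodule of a free module. Suppose that linear maps $\iota:M\to R[B]$ and $\rho:R[B]\to M$ satisfy $\rho\iota=\mathrm{id}$. Let $F=s((R,B,\iota,\rho))$. Take distinct $a,b,c\in A\setminus F$, and regard their differences as elements of $I_F$.

Every $\beta\in\operatorname{supp}\iota(a-b)$ satisfies $s(\beta)\subseteq F\cup\{a,b\}$. Such a $\beta$ also occurs in $\iota(a-c)$ or in $\iota(c-b)$. So $s(\beta)$ is contained in $F\cup\{a\}$ or in $F\cup\{b\}$.

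The $I_F$-component of $\rho(\beta)$ therefore has at most one nonzero coefficient. Its coefficients sum to zero, so it vanishes. Hence the $I_F$-component of $\rho\iota(a-b)=a-b$ vanishes, a contradiction. ∎

## 4. A substitute for well-orderings

We isolate a structure on a set that is weaker than a well-ordering but still produces bases of subspaces.

**Definition.** A *layering* of a set $Z$ consists of:

- a map $h$ from $Z$ to the ordinals, for which we write $Z_\alpha=\{z:h(z)=\alpha\}$ and $Z_{\le\alpha}=\{z:h(z)\le\alpha\}$;
- a linear order on $Z$;
- equivalence relations ${\sim_0}\subseteq{\sim_1}\subseteq\cdots$ on $Z$ with finite classes, such that $h(z)=h(z')$ if and only if $z\sim_mz'$ for some $m$;
- a family $(<_z)_{z\in Z}$ in which $<_z$ is a well-ordering of $Z_{\le h(z)}$.

Each point of a layer supplies a well-ordering of that layer and all earlier ones. We do not assume that a point can be chosen from every layer.

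**Proposition 4.1 (ZF).** Suppose $Z$ has a layering, and let $W$ be a submodule of $R[Z]$. If $R$ is a division ring, then $W$ has a basis. If $R$ is countable and regular, then $W$ is isomorphic to a direct summand of a free module.

*Proof.* Call a set $B$ of nonzero vectors *independent* if the sum $\sum_{b\in B}Rb$ is direct.

**Step 1: choices in finite rank.** We fix rules that make the following selections, for all $n$.

- **(R1)** Given finitely generated submodules $U\le U'\le R^n$, select a finite independent set that generates a complement of $U$ in $U'$.
- **(R2)** Given a submodule $U\le R^n$, a projection $\pi$ onto some of the coordinates, and $0\neq b\in\pi(U)$, select $w\in U$ with $\pi(w)=b$ and $\operatorname{ann}(w)=\operatorname{ann}(b)$.

Suppose $R$ is a division ring. For (R1), run through the reduced row echelon basis of $U'$, keeping each vector that is outside the span of $U$ and the earlier vectors. For (R2), use (R1) to select a complement of $U\cap\ker\pi$ in $U$, and take the unique preimage of $b$ in it.

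Suppose $R$ is countable and regular. Finitely generated submodules of $R^n$ are direct summands, and they are finite direct sums of cyclic modules [Go, Chapters 1–2]. These finitary facts use no choice. They show that (R1) has a solution. They also show that for every $b\in R^n$ there is an idempotent $e$ with $\operatorname{ann}(b)=R(1-e)$. If $w_0\in U$ is any preimage of $b$, then $ew_0$ solves (R2). Fix an enumeration of $R$, and in both rules take the first solution.

In the countable case, also fix finite sets $R_0\subseteq R_1\subseteq\cdots$ that contain $0$ and have union $R$. In the division ring case put $R_m=R$.

**Step 2: one layer.** Let $\pi_\alpha:R[Z]\to R[Z_\alpha]$ be the projection, and put
$$W_\alpha=\pi_\alpha\bigl(W\cap R[Z_{\le\alpha}]\bigr).$$
For finite $C\subseteq Z$, the linear order identifies $R[C]$ with $R^{|C|}$, so our rules apply to it.

For a $\sim_m$-class $C\subseteq Z_\alpha$, let $W(m,C)$ be generated by the vectors of $W_\alpha\cap R[C]$ whose coefficients all lie in $R_m$. This module is finitely generated. It contains
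$$W^-(m,C)=\bigoplus_{C'}W(m-1,C'),$$
where $C'$ runs over the $\sim_{m-1}$-classes contained in $C$. We put $W^-(0,C)=0$. Let $B(m,C)$ be the set selected by (R1) for this inclusion.

By induction on $m$, the union of all the sets $B(m',C)$ with $m'\le m$ and $C\subseteq Z_\alpha$ is independent and generates $\bigoplus_C W(m,C)$. Every vector of $W_\alpha$ belongs to some $W(m,C)$. So the union $B_\alpha$ of all these sets is independent and generates $W_\alpha$.

**Step 3: lifting.** Let $b\in B_\alpha$, and let $z$ be the least point of $\operatorname{supp}b$ in the linear order. The well-ordering $<_z$ induces a well-ordering of the finite subsets of $Z_{\le\alpha}$. Take the first such subset $F$ with $b\in\pi_\alpha(W\cap R[F])$. Rule (R2) selects $\hat b\in W\cap R[F]$ with
$$\pi_\alpha\hat b=b,\qquad \operatorname{ann}(\hat b)=\operatorname{ann}(b).$$
Let $B$ be the set of all these vectors $\hat b$, for all $\alpha$.

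The rest is the classical argument. Suppose $\alpha$ is the highest layer meeting the support of $w\in W$. Subtracting a combination of the $\hat b$ with $b\in B_\alpha$ leaves a vector supported in lower layers. By induction on $\alpha$, the set $B$ generates $W$.

Suppose there is a nonempty relation $\sum r_b\hat b=0$ in which every term is nonzero. Let $\alpha$ be largest such that some $b\in B_\alpha$ occurs. Applying $\pi_\alpha$ gives $r_bb=0$ for these $b$. Hence $r_b\hat b=0$, a contradiction. So $W=\bigoplus_{w\in B}Rw$.

Over a division ring, $B$ is a basis. In the countable regular case, let $e_w$ be the first idempotent with $\operatorname{ann}(w)=R(1-e_w)$. Then $W\cong\bigoplus_{w\in B}Re_w$, which is a direct summand of $R[B]$. ∎

Theorem A now follows from the next result.

**Theorem 4.2.** If ZF is consistent, then so is ZF together with the statements that every set has a layering and that some sequence of nonempty countable sets of reals has no choice function.

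## 5. Proof of Theorem 4.2

We add a generic infinite binary matrix $x$ and use its class $E$ under finite modifications as a parameter. The model will consist of the sets hereditarily definable from ordinals, $E$, and finitely many rows of $x$. The main point is that every such set is *interdefinable* with the first $j$ rows of $x$, for some $j$.

The forcing is a version with infinitely many levels of $E_0$-forcing [Za, §4.7.1]. Proposition 5.4 is modelled on the canonization of equivalence relations in [KSZ]. For $E_0$-classes with no definable elements, see [KL].

### 5.1. The forcing

We force over $L$, with the usual conventions about generic extensions.

Let $\Sigma=\bigoplus_{i<\omega}\mathbb Z/2$, whose elements we regard as columns. A *word* is a finite or infinite sequence of columns, so it is a matrix with rows indexed by $i<\omega$. For a word $s$, let $s^{(j)}$ be the result of replacing every row of index $\ge j$ by zeros. Two words $s,s'$ of the same length form an *$i$-split* if
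$$s^{(i)}=s'^{(i)}\quad\text{and}\quad s^{(i+1)}\ne s'^{(i+1)}.$$
That is, $i$ is the first row in which they differ.

A *block* is a nonempty finite set of finite words of a common positive length. A *condition* is a sequence $p=(A_k)_{k<\omega}$ of blocks such that, for every $i$, infinitely many $A_k$ contain an $i$-split. Let $[p]\subseteq\Sigma^\omega$ be the set of concatenations $a_0a_1a_2\cdots$ with $a_k\in A_k$, computed in whichever model we are working in. Put $q\le p$ if $[q]\subseteq[p]$. This is inclusion of the trees of initial segments, so it is absolute. We identify conditions that have the same tree.

A *cut* of $p$ is the length of the words in some $U=A_0\cdots A_{k-1}$. At a cut we write $p=UT$, where $T=(A_k,A_{k+1},\dots)$ is again a condition. More generally, $UT$ is a condition whenever $T$ is a condition and $U$ is a nonempty finite set of words of one finite length. We write $uT$ for $\{u\}T$.

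Let $G$ be generic. Conditions $uT$ with $u$ longer than any given length are dense. So $G$ determines a word $x\in\Sigma^\omega$, which lies in $[p]$ for every $p\in G$. Furthermore,
$$UT\in G\ \Longrightarrow\ (x{\restriction}\ell)\,T\in G,\tag{1}$$
where $\ell$ is the length of the words in $U$. Indeed, some condition in $G$ below $UT$ fixes the first $\ell$ columns.

Let $\Gamma$ be the countable group of infinite words with only finitely many nonzero columns. It acts on conditions by blockwise addition, and these maps are automorphisms of the forcing. Put $E=x+\Gamma$. Let $\dot x$ and $\dot E$ be the canonical names.

**Lemma 5.1.** Let $UT$ and $U'T$ be conditions, where the words in $U$ and $U'$ have the same length. Let $\psi$ be a formula with parameters in $L$. If $UT\in G$ and $U'T\Vdash\psi(\dot E,\dot x)$, then $L[G]\models\psi(E,y)$ for every $y\in E\cap[U'T]$.

In particular, if $p\in G$ forces $\psi(\dot E,\dot x)$, then $\psi(E,y)$ holds for every $y\in E\cap[p]$.

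*Proof.* Let $y=x+g$ with $g\in\Gamma$. Write $T=VT'$ at a cut so late that $g$ vanishes from column $\ell$ on, where $\ell$ is the length of the words in $UV$. By (1), $(x{\restriction}\ell)T'\in G$. So the generic filter $G+g$ contains $(y{\restriction}\ell)T'$, which is below $U'T$. This filter has the same extension $L[G]$, its generic word is $y$, and it interprets $\dot E$ as $E$. ∎

### 5.2. The model

Work in $L[G]$. Put
$$C_j=\{y^{(j)}:y\in E\},\qquad D_j=\mathrm{OD}(E,x^{(j)}),\qquad D=\bigcup_{j<\omega} D_j .$$
Here $\mathrm{OD}(E,c)$ is the class of sets definable from ordinals and the two parameters $E$ and $c$. Elements of $E$ are not allowed as parameters. We have $L\subseteq D_0\subseteq D_1\subseteq\cdots$, and $D_0=\mathrm{OD}(E)$.

Any two elements of $C_j$ differ by an element of $\Gamma\subseteq L$. Hence $D_j=\mathrm{OD}(E,c)$ for every $c\in C_j$. In particular, the class $D_j$ is definable from $E$ and $j$ alone.

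The class $\mathrm{OD}(E,c)$ has a canonical well-ordering $\prec_c$ of type Ord, uniformly definable from $E$ and $c$. Write $e(\xi,c)$ for its $\xi$-th element.

Let $N$ be the class of sets $z$ such that the transitive closure of $\{z\}$ is contained in $D$. This class is transitive and closed under the Gödel operations. Each $N\cap V_\alpha$ is definable from $E$ and $\alpha$, so it belongs to $N$. Therefore $N$ is a model of ZF [J03, Theorem 13.9].

The sequence $(C_j)_{j<\omega}$ belongs to $N$. Each $C_j$ is countable in $N$, being the image of $\Gamma$ under $g\mapsto x^{(j)}+g^{(j)}$. Its elements are binary matrices, which we identify with reals.

**Lemma 5.2.** The sequence $(C_j)_{j<\omega}$ has no choice function in $N$.

*Proof.* Such a function would belong to some $D_j$. Then some element of $C_{j+1}$, and hence $x^{(j+1)}$, would belong to $D_j$. So some $p\in G$ would force $\dot x^{(j+1)}=e(\xi,\dot x^{(j)})$ for some $\xi$.

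Take a block of $p$ that contains a $j$-split. Modifying $x$ in this block in two ways gives a $j$-split $y,y'\in E\cap[p]$. By Lemma 5.1,
$$y^{(j+1)}=e(\xi,y^{(j)})=e(\xi,y'^{(j)})=y'^{(j+1)},$$
a contradiction. ∎

### 5.3. Canonization

We need a standard finiteness fact. A *hitting set* for a family of sets is a set that meets every member of the family.

**Lemma 5.3.** Let $\mathcal F$ be a nonempty family of finite sets that has a finite hitting set. Then the union of all its hitting sets of least size is a nonempty finite subset of $\bigcup\mathcal F$.

*Proof.* We show by induction on $m$ that any family of finite sets has only finitely many inclusion-minimal hitting sets of size at most $m$. This is clear if $m=0$ or the family is empty. Otherwise fix a member $F_0$. A minimal hitting set $K$ contains some $a\in F_0$, and $K\setminus\{a\}$ is a minimal hitting set for the members that omit $a$. There are finitely many such $a$, so the induction hypothesis applies.

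Finally, minimal hitting sets of $\mathcal F$ are nonempty and contained in $\bigcup\mathcal F$. ∎

**Proposition 5.4.** For every $z\in D$ there are $j<\omega$ and an injective function $\varphi\in D_0$ with $\operatorname{dom}\varphi\subseteq C_j$ and $z\in\operatorname{ran}\varphi$.

*Proof.* Write $z=e(\xi,x^{(n)})$, and define $f(y)=e(\xi,y^{(n)})$ for $y\in E$. Then $f\in D_0$ and $f(x)=z$.

Call a set *$j$-algebraic* if it is an element of a finite set that belongs to $D_j$. Let $j\le n$ be least such that $z$ is $j$-algebraic. Say $z\in e(\eta,x^{(j)})$, a set of finite size $d$. For $c\in C_j$, let $F(c)=e(\eta,c)$ if this set has at most $d$ elements, and $F(c)=\emptyset$ otherwise.

We keep $\xi,\eta,n,j,d$ fixed. In any generic extension, the letters $f$ and $F$ denote the functions given by these same definitions.

Take $p\in G$ forcing that $f(\dot x)\in F(\dot x^{(j)})$ and, if $j>0$, that $f(\dot x)$ is not $(j-1)$-algebraic. By Lemma 5.1, $p$ forces that for all $y\in\dot E\cap[p]$,
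$$f(y)\in F(y^{(j)}),\tag{2}$$
$$f(y)\text{ is not }(j-1)\text{-algebraic, if }j>0.\tag{3}$$

We will show that densely many $q\le p$ force
$$\text{for all }y,y'\in\dot E\cap[q]:\qquad f(y)=f(y')\iff y^{(j)}=y'^{(j)}.\tag{4}$$
This suffices. Some such $q$ then lies in $G$, and the rule $\varphi(y^{(j)})=f(y)$, for $y\in E\cap[q]$, defines an injection. It belongs to $D_0$ because $q\in L$, and $\varphi(x^{(j)})=z$.

We build $q$ one block at a time.

**Claim.** Let $UT\le p$ and $i<\omega$. There are an $i$-split $s,s'$ of finite words and a condition $T'$ such that $\{s,s'\}T'\le T$ and $U\{s,s'\}T'$ forces the following. For all $u,u'\in U$ and all $t\in[T']$ with $ust\in\dot E$,
$$f(ust)=f(us't)\quad\text{if }i\ge j,\tag{5}$$
$$f(ust)\ne f(u's't)\quad\text{if }i<j.\tag{6}$$

*Proof of the claim.* The claim is a statement about $L$, so we may look for its witnesses using any generic filter that contains $UT$. Within this proof, $x$, $E$ and the classes $D_m$ refer to such a filter. Put
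$$\mathcal T=\{t\in[T]: ut\in E\text{ for all }u\in U\}.$$
This set belongs to $D_0$ and contains the tail of $x$ that follows its initial segment in $U$. It is closed under changes in finitely many blocks of $T$.

Let $t,t'$ be infinite words with $Ut\subseteq E$ and $Ut'\subseteq E$. Call the pair $(t,t')$ *good* if it is an $i$-split and

- in the case $i\ge j$: $f(ut)=f(ut')$ for all $u\in U$;
- in the case $i<j$: $f(ut)\ne f(u't')$ for all $u,u'\in U$.

We first find a good pair in $\mathcal T$.

*Case $i\ge j$.* Take $m$ with $2^m>d^{|U|}$, and fix an $i$-split in each of $m$ blocks of $T$. Modify the tail of $x$ in these blocks, using either member of each split. This gives $2^m$ elements of $\mathcal T$, any two of which form an $i$-split.

They all have the same first $j$ rows. By (2), their tuples $(f(ut))_{u\in U}$ all lie in one set of size at most $d^{|U|}$. So two of the tuples coincide, which gives a good pair.

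*Case $i<j$.* Take an $i$-split $t_0,t_1\in\mathcal T$, and take $m$ such that $t_0$ and $t_1$ differ in row $i$ before column $m$. Put
$$\mathcal T_1=\{t\in\mathcal T: t^{(j-1)}=t_1^{(j-1)}\text{ and }t{\restriction}m=t_1{\restriction}m\}.$$
This set is nonempty. It belongs to $D_{j-1}$, because $(ut_1)^{(j-1)}\in C_{j-1}$ for $u\in U$. Since $i\le j-1$, every $t\in\mathcal T_1$ forms an $i$-split with $t_0$.

Suppose that no pair $(t_0,t)$ with $t\in\mathcal T_1$ is good. Then $\{f(ut_0):u\in U\}$ is a finite hitting set for the family
$$\mathcal F=\bigl\{\{f(ut):u\in U\}:t\in\mathcal T_1\bigr\}\in D_{j-1}.$$
Lemma 5.3 gives a nonempty finite subset of $\bigcup\mathcal F$ that is definable from $\mathcal F$. So some $f(ut)$ with $ut\in E\cap[p]$ is $(j-1)$-algebraic. This contradicts (3).

*From a good pair to a condition.* Let $x_{\ge\ell}$ denote $x$ with its first $\ell$ columns deleted. Both members of our good pair eventually agree with the tail of $x$. So for a sufficiently late cut $\ell$ of $UT$, the pair has the form
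$$(a\,x_{\ge\ell},\ a'\,x_{\ge\ell}),$$
where $a,a'$ is an $i$-split of finite words. Write $T=VT_1$ at the corresponding cut, so that $a,a'\in V$.

Some $r\le UT$ in the generic filter forces that $(a\,\dot x_{\ge\ell},a'\,\dot x_{\ge\ell})$ is good. By (1), we may assume that $r=bvT'$, where $b$ and $v$ are single words and $b$ has length $\ell$. Then $vT'\le T_1$. Put $s=av$ and $s'=a'v$. These form an $i$-split, and $\{s,s'\}T'\le T$.

Now consider any generic filter containing $U\{s,s'\}T'$, with its own class $E$. Suppose $t\in[T']$ and $ust\in E$. Then $bvt\in E\cap[r]$. Apply Lemma 5.1 to the conditions $U\{s,s'\}T'$ and $bvT'$, with $y=bvt$. It shows that $(st,s't)$ is good, which is (5) or (6). This proves the claim.

**Fusion.** Work in $L$. Let $p_0\le p$, and let $(i_k)_{k<\omega}$ list every natural number infinitely often. Start with $U_0=\{\text{empty word}\}$ and $T_0=p_0$.

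At stage $k$, apply the claim to $U_kT_k$ and $i_k$. It gives an $i_k$-split $B_k=\{s_k,s'_k\}$ and a condition $T_{k+1}$. Put $U_{k+1}=U_kB_k$, so that $U_{k+1}T_{k+1}\le U_kT_k$.

The sequence $q=(B_k)_{k<\omega}$ is a condition. For $m\ge k$, every word of $U_m$ is an initial segment of an element of $[U_kT_k]$. Hence $q\le U_kT_k$ for all $k$. In particular $q\le p_0$, and $q$ forces the conclusions of all stages.

It remains to check (4) in an extension whose generic filter contains $q$. Let $y,y'\in E\cap[q]$. They differ in only finitely many blocks.

Suppose $y^{(j)}=y'^{(j)}$. Then every block $B_k$ in which they differ has $i_k\ge j$. Change these blocks one at a time. By (5), no change alters the value of $f$. So $f(y)=f(y')$.

Suppose $y^{(j)}\ne y'^{(j)}$. Let $B_k$ be the last block with $i_k<j$ in which they differ. By the previous paragraph, we may change $y'$ to agree with $y$ in all later blocks without altering $f(y')$. After exchanging $y$ and $y'$ if necessary, we then have $y=us_kt$ and $y'=u's'_kt$, with $u,u'\in U_k$ and $t\in[T_{k+1}]$. By (6), $f(y)\ne f(y')$. ∎

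### 5.4. Every set of $N$ has a layering

Order the pairs $(j,\varphi)\in\omega\times D_0$ first by $j$ and then by the canonical well-ordering of $D_0$. For $z\in D$, let $(j_z,\varphi_z)$ be the least pair as in Proposition 5.4, and put
$$c_z=\varphi_z^{-1}(z)\in C_{j_z}.$$
Given $Z\in N$, we define the four parts of a layering.

- Let $h(z)$ be the position of $(j_z,\varphi_z)$ in the well-ordered set $\{(j_w,\varphi_w):w\in Z\}$.

- The map $z\mapsto(h(z),c_z)$ is injective. Order $Z$ lexicographically through this map, using a fixed enumeration of $\Sigma$ to order $\Sigma^\omega$ lexicographically.

- Put $z\sim_mz'$ if $h(z)=h(z')$ and the words $c_z,c_{z'}$ agree from column $m$ on. The class of $z$ has at most $2^{mj_z}$ elements. Any two elements of one $C_j$ agree from some column on, so any two points of a layer are $\sim_m$-equivalent for some $m$.

- If $h(w)\le h(z)$, then $j_w\le j_z$, and so
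$$w=\varphi_w(c_w)\in D_{j_z}=\mathrm{OD}(E,c_z).$$
Let $<_z$ be the restriction of $\prec_{c_z}$ to $Z_{\le h(z)}$.

Regard these objects as subsets of $Z\times\mathrm{Ord}$, $Z^2$, $\omega\times Z^2$ and $Z^3$, respectively. They are definable in $L[G]$ from $E$ and $Z$, so they belong to $D$. They are subsets of $N$, so they belong to $N$. The defining properties of a layering pass from $L[G]$ to the inner model $N$.

Thus every set has a layering in $N$. Together with Lemma 5.2, this proves Theorem 4.2. Applying Proposition 4.1 inside $N$ proves Theorem A. ∎
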